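\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Log canonical bases for nonresonant algebras]{Log Canonical Bases and the Quantum Gelfand--Kirillov Conjecture for Nonresonant Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16K40, 16T20, 17B63}
\keywords{Quantum torus, log canonical basis, PBW algebra, toric degeneration}

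\begin{abstract}
The quantum Gelfand--Kirillov conjecture predicts that a generic quantum algebra has the same skew field of fractions as a quantum torus. The quadratic Poisson Gelfand--Kirillov problem is its semiclassical counterpart. The general results on both questions concern iterated Ore extensions, and we remove this restriction. Any quantum or Poisson algebra with a PBW basis in $n$ generators, whose lower order terms are nonresonant, becomes a torus after at most $n$ localizations. The same is true for nonresonant filtered deformations of Gorenstein toric algebras. Nonresonance is automatic when the torus is simple, and it cannot be dropped. The construction iterates the correction that Eisner used to pass from the standard to an exotic log canonical basis on $SL_n$.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Gelfand and Kirillov \cite{GK} it has been natural to ask when a noncommutative algebra is birational to a model with the simplest possible relations. For enveloping algebras the model is a Weyl algebra. For quantum algebras it is a quantum torus, whose generators commute up to scalars. Positive answers were found for quantized nilpotent subalgebras and quantized function algebras \cite{AD,IM,Jo,Ca}, and they led to the quantum Gelfand--Kirillov conjecture \cite[II.10]{BG}; see \cite{GLe} for a recent statement. Goodearl and Launois \cite{GL} posed the Poisson version: does a given Poisson algebra have rational coordinates in which the bracket is log canonical?

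General theorems on the quantum question were proved by Panov \cite{Pa} and Cauchon \cite{Cau}. The Poisson question was treated in \cite{GL} and, in positive characteristic, in \cite{LL}. Goodearl and Yakimov \cite{GY} then obtained cluster structures for Poisson nilpotent algebras. All these results assume that the algebra is built by adjoining one variable at a time, as an iterated Ore extension, subject to further conditions such as a torus action and locally nilpotent derivations. To our knowledge, no general theorem has been available without such a tower. On the other hand, algebras that come with no tower are plentiful. Many were recently obtained by deforming log canonical brackets \cite{MPS1,LM} and skew polynomial rings \cite{MPS2}.

This paper proves the conjecture, and solves the Poisson problem, for all algebras with a PBW basis that are generic in the following sense: no product of the lower order terms of the relations, each divided by its leading term, is a central monomial. No tower, torus action or nilpotence is assumed. The result extends to algebras with a Gorenstein toric degeneration.

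The method comes from Eisner's construction of exotic cluster structures \cite{Ei}. There, two minors $f,g$ that are log canonical for the standard bracket on $SL_n$ acquire an extra term $f^{\rightarrow}g^{\leftarrow}$ in the exotic bracket. Eisner keeps $g$, and replaces $f$ by the glued determinant $fg-f^{\rightarrow}g^{\leftarrow}$. It absorbs the extra term and has the same Poisson coefficients that $fg$ had before. (For Belavin--Drinfeld brackets this was later developed into a birational Poisson map \cite{GSV}.) Equivalently, one inverts $g$ and replaces $f$ by
\begin{equation}\label{eq:glue}
f-f^{\rightarrow}g^{\leftarrow}/g,
\end{equation}
which is an eigenvector of $g^{-1}\{g,\cdot\}$ with the same leading term as $f$. In this form the correction makes sense in any algebra. The difficulty is to choose $g$ so that the correction is a finite sum and not a formal series, and to keep making such choices until every extra term is gone. We show that this is always possible.

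Some ingredients have precedents. Diagonalizing conjugation by an inverted generator is used in \cite{Pa}, and is close to the deletion of derivations in \cite{Cau}; in both papers the tower says which generator to invert. The modular vector field was used for normal forms of quadratic brackets in \cite{DH}. The nonresonance condition is modelled on that of Poincar\'e for vector fields.

\section{Background and main results}

\subsection{Log canonical elements and tori}

Let $k$ be a field. We treat two cases in parallel.

In the \emph{quantum case} an algebra is an associative $k$-algebra, a \emph{symmetry} is an automorphism, and $\omega:\Z^n\times\Z^n\to k^{\times}$ is an alternating bicharacter. For a scalar $c$ put
\[
[a,b]_c=ab-c\,ba.
\]
In the \emph{Poisson case} $k$ has characteristic zero, an algebra is a commutative Poisson $k$-algebra, a \emph{symmetry} is a derivation of both the product and the bracket, and $\omega:\Z^n\times\Z^n\to k$ is alternating and biadditive. Here put
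\[
[a,b]_c=\{a,b\}-c\,ab.
\]
In both cases $a$ and $b$ are \emph{log canonical} with coefficient $c$ if $[a,b]_c=0$.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. The \emph{torus} $T_\omega$ is the algebra of Laurent polynomials in $y_1,\dots,y_n$ with $[y_i,y_j]_{\omega(e_i,e_j)}=0$. Its ordered monomials $y^s$, $s\in\Z^n$, satisfy $[y^s,y^t]_{\omega(s,t)}=0$. For a submonoid $S\subseteq\Z^n$, let $T_\omega[S]$ be the span of the $y^s$ with $s\in S$.

Write $s\perp t$ if $\omega(s,t)$ is the neutral element, that is, $1$ in the quantum case and $0$ in the Poisson case. For $P\subseteq\Z^n$ let $P^\perp$ be the group of all $m\in\Z^n$ with $m\perp P$. A vector $m$ is \emph{central} if $m\perp\Z^n$. The torus is simple exactly when $0$ is the only central vector.

\subsection{PBW algebras and triangular bases}

A \emph{PBW algebra} (cf.\ \cite{KW,BGV}) is an algebra with generators $x_1,\dots,x_n$ such that the ordered monomials $x^s$, $s\in\N^n$, form a basis, and
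\begin{equation}\label{eq:pbw}
[x_i,x_j]_{\omega(e_i,e_j)}=\sum_{s}c_{ij}^{s}\,x^{s}\qquad(i>j),
\end{equation}
where the right hand sides are of lower order. The last condition means that for some positive rational weights of the generators, every $x^s$ with $c_{ij}^s\ne0$ has smaller weight than $x_ix_j$. The vectors $s-e_i-e_j$ with $c_{ij}^s\neq0$ are the \emph{shifts} of the algebra. The algebra is \emph{nonresonant} if no nonempty sum of shifts, with repetitions allowed, is central.

We need a wider class that is closed under localization. Let $S\subseteq\Z^n$ be a finitely generated submonoid that generates $\Z^n$ as a group, and let $U=S\cap(-S)$ be its group of units. Note that
\begin{equation}\label{eq:units}
S\cap\Q U=U,
\end{equation}
since $Ns\in U$ with $N>0$ gives $-s=-Ns+(N-1)s\in S$. Let $K\subseteq\Q^n$ be a cone generated by finitely many vectors. A \emph{weight} for $(S,K)$ is a linear form $\xi:\Q^n\to\Q$ with
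\[
\xi\ge0\ \text{ on }S,\qquad \xi<0\ \text{ on }K\setminus\{0\}.
\]
Assume that a weight exists. Write $t\preceq s$ if $t-s\in K$, and $t\prec s$ if moreover $t\ne s$. This is a partial order on $\Z^n$, and $t\prec s$ implies $\xi(t)<\xi(s)$. Since $\xi(S)$ is a discrete set of nonnegative numbers, we may use induction on $\xi(s)$ for $s\in S$.

Given a basis $(b_s)_{s\in S}$ of an algebra $A$ and any $s\in\Z^n$, let $A_{\preceq s}$ be the span of the $b_t$ with $t\preceq s$. Define $A_{\prec s}$ likewise. The basis is \emph{triangular of type $(S,K,\omega)$} if $b_0=1$ and, for all $s,t\in S$,
\begin{align}
b_sb_t&\in k^{\times}b_{s+t}+A_{\prec s+t},\label{eq:T1}\\
[b_s,b_t]_{\omega(s,t)}&\in A_{\prec s+t}.\label{eq:T2}
\end{align}
The following facts about a triangular basis will be used throughout.
\begin{itemize}
\item Each $A_{\preceq s}$ is finite dimensional, since $\{m\in K:\xi(m)\ge-\xi(s)\}$ is bounded.
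\item The product, and the Poisson bracket if there is one, map $A_{\preceq s}\times A_{\preceq t}$ to $A_{\preceq s+t}$. The same holds with $\prec$ in one factor and in the target.
\item $A$ is a domain: refine $\xi$ to a total order on the group $\Z^n$ and compare leading terms.
\item Replacing each $b_s$, $s\ne 0$, by an element of $b_s+A_{\prec s}$ gives a triangular basis with the same spaces $A_{\preceq s}$.
\end{itemize}

The cone $K$ is \emph{nonresonant} if it contains no nonzero central vector. The monoid $S$ is \emph{Gorenstein} if it is the set of lattice points of a pointed rational cone, and the interior lattice points of this cone form a translate $\theta+S$. For example, $\N^n$ is Gorenstein with $\theta=(1,\dots,1)$.

\subsection{Main results and outline}

The conjecture is usually stated as follows \cite{BG,GLe}.

\begin{conjecture}\label{conj}
The skew field of fractions of a generic quantized algebra is isomorphic to that of a quantum affine space over a purely transcendental extension of $k$.
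\end{conjecture}

The word ``generic'' has to be given a meaning in each class of algebras. For PBW algebras, nonresonance is enough.

\begin{thm}\label{thm:pbw}
Let $A$ be a nonresonant PBW algebra, quantum or Poisson. Then $\Frac A\cong\Frac T_\omega$. In particular this holds for every PBW algebra whose torus $T_\omega$ is simple, whatever the lower order terms in \eqref{eq:pbw} are.
\end{thm}

This is a special case of our main result.

\begin{thm}\label{thm:main}
Let $A$ have a triangular basis of type $(S,K,\omega)$, with $S$ Gorenstein and $K$ nonresonant. Then there is a chain of algebras
\[
A=A_0\subset A_1\subset\dots\subset A_r\cong T_\omega,\qquad r\le n,
\]
in which each $A_{i+1}$ is the Ore localization of $A_i$ at the powers of one element.
\end{thm}

We make no claim about proper prime quotients of $A$. Resonant algebras, such as quantized enveloping algebras of semisimple Lie algebras, are also outside the scope of the theorem.

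The construction is given in Section \ref{sec:construct}, and the two theorems are proved in Section \ref{sec:proof}. Section \ref{sec:example} works out an example. Section \ref{sec:cons} derives some consequences and shows that nonresonance cannot be dropped. Three technical lemmas, on straightening, localization and the modular symmetry, are postponed to Section \ref{sec:tech}.

\section{A log canonical basis}

\subsection{Constructing a log canonical basis}\label{sec:construct}

Throughout this section $A$ has a triangular basis $(b_s)$ of type $(S,K,\omega)$. The construction shrinks the cone $K$ and enlarges the monoid $S$, until $K=0$ and $S=\Z^n$.

The first proposition is the general form of the correction \eqref{eq:glue}. As in \cite{Ei}, it removes unwanted terms and leaves the coefficients $\omega$ unchanged.

\begin{prop}\label{prop:glue}
Let $P\subseteq\Z^n$, and let $(D_p)_{p\in P}$ be commuting symmetries of $A$ such that
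\begin{equation}\label{eq:D}
D_p\,b_s\in\omega(p,s)\,b_s+A_{\prec s}\qquad(p\in P,\ s\in S).
\end{equation}
Then $A$ has a triangular basis of type $(S,K\cap\Q P^\perp,\omega)$, with elements $b'_s\in b_s+A_{\prec s}$.
\end{prop}

\begin{proof}
The operators $D_p$ preserve the finite dimensional spaces $A_{\preceq s}$ and $A_{\prec s}$, and are triangular on them. Hence $A$ is the direct sum of their joint generalized eigenspaces $A^\chi$, indexed by functions $\chi:P\to k$, and these subspaces decompose accordingly. On the line $A_{\preceq s}/A_{\prec s}$ the eigenvalue is $\chi_s=\omega(\cdot,s)|_P$. Let $b'_s$ be the component of $b_s$ in $A^{\chi_s}$. The other components lie in $A_{\prec s}$, so $b'_s\in b_s+A_{\prec s}$. Thus $(b'_s)$ is a triangular basis of type $(S,K,\omega)$, and $A^\chi$ is spanned by the $b'_s$ with $\chi_s=\chi$.

Since the $D_p$ are symmetries, the product and the bracket map $A^{\chi_s}\times A^{\chi_t}$ to $A^{\chi_{s+t}}$. So an element $b'_{s+t+m}$ can occur in \eqref{eq:T1} or \eqref{eq:T2} only if $\chi_{s+t+m}=\chi_{s+t}$, that is, only if $m\in P^\perp$. Any weight for $(S,K)$ is a weight for the smaller cone, and the proof is complete.
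\end{proof}

The units of $S$ supply such symmetries.

\begin{cor}\label{cor:units}
$A$ has a triangular basis of type $(S,K\cap\Q U^\perp,\omega)$.
\end{cor}

\begin{proof}
A weight vanishes on $U$, so $A_{\prec u}=0$ for $u\in U$. Therefore the elements $b_u$, $u\in U$, are invertible and pairwise log canonical, and $b_u^{-1}\in k^\times b_{-u}$. Define
\[
D_u(a)=b_u\,a\,b_u^{-1}\qquad\text{or}\qquad D_u(a)=b_u^{-1}\{b_u,a\}
\]
in the quantum and the Poisson case, respectively. These are symmetries, and \eqref{eq:D} follows from \eqref{eq:T2}. In the quantum case they commute because $b_ub_v$ and $b_vb_u$ are proportional. In the Poisson case $[D_u,D_v]$ is the Hamiltonian derivation of $b_v^{-1}D_u(b_v)$, which is a constant. Now apply Proposition \ref{prop:glue} with $P=U$.
\end{proof}

By Lemma \ref{lem:loc} below, an element $b_p$ can be inverted without losing triangularity, provided that some weight vanishes at $p$. The next proposition says that there is always a new element of this kind. This is the only place where nonresonance is used.

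\begin{prop}\label{prop:weight}
Let $\theta\in S$ lie in the interior of the cone generated by $S$. Suppose that $K$ is nonresonant, that $K\subseteq\Q\,(U\cup\{\theta\})^\perp$, and that $S\ne U$. Then some weight for $(S,K)$ vanishes at an element $p\in S\setminus U$.
\end{prop}

\begin{proof}
Take any weight $\xi$. We may assume that $\xi>0$ on $S\setminus U$, since otherwise there is nothing to prove. Fix a finite set of generators of $S$.

Suppose first that there is a linear form $\eta$ that vanishes on $U$, is nonpositive on $K$, and is negative at some generator. For every $c\ge0$ the form $\xi+c\eta$ is negative on $K\setminus\{0\}$. Take the largest $c$ for which it is nonnegative on all the generators. Then $\xi+c\eta$ is a weight, and it vanishes at a generator $p$ with $\eta(p)<0$. Clearly $p\notin U$.

Suppose now that there is no such $\eta$. By Farkas' lemma,
\begin{equation}\label{eq:farkas}
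S\subseteq -K+\Q U.
\end{equation}
Put $L=(U\cup\{\theta\})^\perp$. Since $S$ spans $\Q^n$ and $K\subseteq\Q L$, the subgroup $L+U$ has finite index in $\Z^n$. Apply \eqref{eq:farkas} to $\theta$ and clear denominators. This gives
\[
m=u-N\theta\qquad\text{with }m\in K\cap L,\ u\in U,\ N>0.
\]
The right hand side shows that $m\perp L$, and $m\in L$ shows that $m\perp U$. Thus $m$ is orthogonal to a subgroup of finite index, and a positive multiple of $m$ is central. By nonresonance $m=0$. Then $\xi(\theta)=0$. As $\theta$ is an interior point of a cone on which $\xi\geq0$, we get $\xi=0$. This contradicts $\xi>0$ on the nonempty set $S\setminus U$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta$ be the vector in the definition of a Gorenstein monoid. Lemma \ref{lem:mod} provides a symmetry $D_\theta$ that satisfies \eqref{eq:D}. By Proposition \ref{prop:glue} with $P=\{\theta\}$, we may change the basis and assume that $K\subseteq\Q\,\{\theta\}^\perp$. From now on $K$ only decreases and $S$ only increases. So this inclusion persists, $K$ stays nonresonant, and $\theta$ stays in the interior of the cone generated by $S$.

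As long as $S\ne U$, repeat the following three steps.
\begin{enumerate}
\item Using Corollary \ref{cor:units}, change the basis so that $K\subseteq\Q\,U^\perp$. Then $K\subseteq\Q\,(U\cup\{\theta\})^\perp$.
\item Using Proposition \ref{prop:weight}, find $p\in S\setminus U$ at which a weight vanishes.
\item Invert $b_p$. By Lemma \ref{lem:loc}, the new algebra has a triangular basis of type $(S+\Z p,K,\omega)$.
\end{enumerate}
By \eqref{eq:units}, each round increases the rank of $U$. Hence after $r\le n$ rounds we have $S=U$, that is, $S=\Z^n$. The only linear form that is nonnegative on $\Z^n$ is zero, so the existence of a weight forces $K=0$. Now \eqref{eq:T1} and \eqref{eq:T2} have no lower terms. The elements $b_{e_1},\dots,b_{e_n}$ are invertible and log canonical with coefficients $\omega(e_i,e_j)$, and their ordered Laurent monomials form a basis. Thus $A_r\cong T_\omega$.
\end{proof}

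\begin{proof}[Proof of Theorem \ref{thm:pbw}]
Let $K$ be the cone generated by the shifts. The weights of the generators define a weight for $(\N^n,K)$. By Lemma \ref{lem:straight}, the ordered monomials form a triangular basis of type $(\N^n,K,\omega)$. Every nonzero lattice vector in $K$ has a positive multiple that is a sum of shifts, so $K$ is nonresonant and Theorem \ref{thm:main} applies. For the last statement, a nonempty sum of shifts has negative weight and is therefore nonzero.
\end{proof}

\subsection{An example}\label{sec:example}

A direct check of the Jacobi identity shows that
\begin{align*}
\{x_1,x_2\}&=x_1x_2+x_3, & \{x_1,x_4\}&=\{x_2,x_3\}=x_1x_4-1,\\
\{x_3,x_4\}&=x_3x_4+x_2, & \{x_1,x_3\}&=\{x_2,x_4\}=0
\end{align*}
defines a Poisson bracket on $k[x_1,\dots,x_4]$. No three of the variables generate a Poisson subalgebra, so no ordering of them gives a tower. With the weights $(2,3,3,2)$ this is a PBW algebra. The nonzero values of $\omega(e_i,e_j)$, $i<j$, are $\omega(e_1,e_2)=\omega(e_1,e_4)=\omega(e_3,e_4)=1$. This form is nondegenerate, so the algebra is nonresonant.

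The weight $(0,3,2,2)$ allows us to invert $\varphi_1=x_1$. The corrected generators are $\varphi_2/\varphi_1$, $x_3$ and $\varphi_3/\varphi_1$, where
\[
\varphi_2=x_1x_2+x_3,\qquad\varphi_3=x_1x_4-1.
\]
One finds $\{\varphi_1,\varphi_2\}=\varphi_1\varphi_2$, $\{\varphi_1,\varphi_3\}=\varphi_1\varphi_3$ and $\{\varphi_2,\varphi_3\}=\{\varphi_1,x_3\}=0$. Two extra terms remain:
\[
\{\varphi_2,x_3\}=\varphi_1\varphi_3,\qquad\{x_3,\varphi_3\}=x_3\varphi_3+\varphi_2.
\]
Their shifts are $(1,-1,-1,1)$ and $(0,1,-1,-1)$. So $(0,0,1,0)$ is now a weight, and we may invert $\varphi_2$ and $\varphi_3$. The last correction replaces $x_3$ by
\[
x_3+\frac{\varphi_2}{\varphi_3}+\frac{\varphi_1\varphi_3}{\varphi_2}=\frac{\varphi_1\varphi_4}{\varphi_2\varphi_3},
\qquad\varphi_4=\varphi_2\,(x_3x_4+x_2)+\varphi_3^2.
\]
The polynomials $\varphi_1,\dots,\varphi_4$ are log canonical, and every $x_i$ is a Laurent polynomial in them.

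\section{Consequences}\label{sec:cons}

\subsection{Polynomial bases}

The last feature of the example holds in general. Thus the basis has the form of the initial clusters in \cite{Ei}: it consists of regular functions.

\begin{cor}
Let $A=k[x_1,\dots,x_n]$ be a nonresonant Poisson PBW algebra. There are pairwise log canonical irreducible polynomials $\varphi_1,\dots,\varphi_n$ such that $A\subseteq k[\varphi_1^{\pm1},\dots,\varphi_n^{\pm1}]$.
\end{cor}

\begin{proof}
A finite chain of localizations of a commutative ring at single elements is one such localization. So $A[f^{-1}]\cong T_\omega$ for some $f\in A$. The group of units of $A[f^{-1}]$ modulo $k^\times$ is freely generated by the distinct irreducible factors $\varphi_i$ of $f$. The units of $T_\omega$ are the scalar multiples of monomials. Hence the $\varphi_i$ correspond to scalar multiples of monomials whose exponents form a basis of $\Z^n$.
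\end{proof}

\subsection{Graded algebras}

\begin{cor}\label{cor:graded}
Let $A$ be a PBW algebra that is graded by an abelian group, with homogeneous generators $x_i$ and, in the Poisson case, with a bracket of degree zero. Give $s\in\Z^n$ the degree $\sum s_i\deg x_i$. If no nonzero central vector has degree zero, then $A$ localizes to $T_\omega$ as a graded algebra.
\end{cor}

\begin{proof}
All shifts have degree zero, so $A$ is nonresonant. The space $A_{\preceq s}$ is homogeneous of the same degree as $s$, and every step of the construction preserves this property.
\end{proof}

We list three special cases.

1. \emph{Quadratic algebras.} Suppose that the relations \eqref{eq:pbw} are homogeneous quadratic, and that the only central vectors, if any, are multiples of $(1,\dots,1)$. Then the degree zero part of the graded quotient ring of $A$ is the skew field of a quantum torus of rank $n-1$. This determines the function fields of those quantum projective spaces of \cite{MPS2} that are filtered deformations of such a skew polynomial ring.

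2. \emph{Log symplectic deformations.} The $\mathbb T$-log-symplectic brackets of \cite{LM} have no nonzero central vector of $\mathbb T$-weight zero. So every $\mathbb T$-invariant deformation of such a bracket by terms of lower order has a log canonical basis.

3. \emph{Ore extensions.} Let $A=k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_n;\sigma_n,\delta_n]$, with $\sigma_j(x_i)=\omega(e_j,e_i)x_i$ for $i<j$. Suppose that a torus $H$ acts on $A$ with the $x_i$ as eigenvectors. Suppose also that for each $j$ some $h_j\in H$ acts as $\sigma_j$ on $x_1,\dots,x_{j-1}$, and multiplies $x_j$ by a scalar $q_j$ that is not a root of unity. For rapidly increasing weights, $A$ is a PBW algebra. Let $m\ne0$ have $H$-weight zero, and let $m_j$ be its last nonzero coordinate. Then $\omega(e_j,m)\,q_j^{m_j}=1$, so $m$ is not central. We recover Cauchon's description of $\Frac A$ \cite{Cau}, with no need for the $\delta_j$ to be locally nilpotent.

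\subsection{Toric degenerations}

\begin{cor}\label{cor:toric}
Let $S$ be Gorenstein, and grade $T_\omega[S]$ by an integral linear form $\xi$ that is positive on $S\setminus\{0\}$. Let $A$ have an exhaustive filtration $F_0\subseteq F_1\subseteq\cdots$, with $\{F_i,F_j\}\subseteq F_{i+j}$ in the Poisson case, whose associated graded algebra is $T_\omega[S]$. If $T_\omega$ is simple, then $\Frac A\cong\Frac T_\omega$. In the Poisson case $\Spec A$ contains a torus as an open subset, and so it is rational.
\end{cor}

\begin{proof}
Use the notation of Lemma \ref{lem:straight}, with $z_i\in A$ a lift of $y^{s_i}$. The words $b_s$ form a basis of $A$, because their symbols form a basis of $T_\omega[S]$. Each of the finitely many expressions in \eqref{eq:rel}, say of exponent $s$, is a linear combination of elements $b_t$ with $\xi(t)<\xi(s)$. Let $K$ be generated by the differences $t-s$ that occur. Then $\xi$ is a weight for $(S,K)$, and the basis is triangular by the lemma. Every cone is nonresonant when $T_\omega$ is simple, so Theorem \ref{thm:main} applies.
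\end{proof}

\begin{rem}
Nonresonance cannot be dropped, even if $T_\omega$ is replaced by an arbitrary torus. Let $k=\mathbb C$.

(a) Consider the bracket
\[
\{x,y\}=xy+2z,\qquad\{y,z\}=yz+2x,\qquad\{z,x\}=zx+2y.
\]
Its three shifts add up to the central vector $-(1,1,1)$. No nonempty sum that involves only two of them is central. The Poisson center of $\mathbb C(x,y,z)$ is $\mathbb C(c)$, where $c=xyz+x^2+y^2+z^2$. The field of fractions of a Poisson torus is purely transcendental over its Poisson center. But the generic fiber of $c$ is a Markoff surface, whose smooth compactification has Brauer group $\Z/2$ modulo constants \cite{CWX}. It is therefore not rational over $\mathbb C(c)$, and no log canonical basis exists.

(b) The rationality in Corollary \ref{cor:toric} is not a consequence of the degeneration alone. Let $A=\mathbb C[x_1,\dots,x_4]/(x_1x_2x_3+x_4^3+g)$, where $g$ is a general polynomial of degree two, with the zero bracket. The degree filtration has a Gorenstein toric associated graded algebra. However, $\Spec A$ is open in a smooth cubic threefold, which is irrational \cite{CG}.
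\end{rem}

\section{Technical results and computations}\label{sec:tech}

\subsection{Straightening}

Let $s_1,\dots,s_N$ generate $S$, and let $z_1,\dots,z_N$ be elements of an algebra $A$. The \emph{exponent} of a word $z_{i_1}\cdots z_{i_l}$ is $s_{i_1}+\dots+s_{i_l}$. For each $s\in S$ fix a word $b_s$ of exponent $s$, with $b_0$ empty. Fix also a finite presentation of the monoid $S$ on these generators, including the commutation relations. Each relation is a pair of words $v,v'$ with a common exponent $s$. After the substitution $z_i\mapsto y^{s_i}$ we have $v=cv'$ in $T_\omega[S]$, for some $c\in k^\times$.

\begin{lem}\label{lem:straight}
Suppose that the words $b_s$ form a basis of $A$, that $(S,K)$ has a weight $\xi$, and that
\begin{equation}\label{eq:rel}
v-cv'\in A_{\prec s},\qquad[z_i,z_j]_{\omega(s_i,s_j)}\in A_{\prec s_i+s_j}
\end{equation}
for all relations and all $i,j$. Then the basis is triangular of type $(S,K,\omega)$.
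\end{lem}

\begin{proof}
We claim that a word $w$ of exponent $s$ lies in $c_wb_s+A_{\prec s}$, where $c_w$ is the scalar for which $w=c_wb_s$ in $T_\omega[S]$. Use induction on $\xi(s)$. The word $w$ can be rewritten into $b_s$ by finitely many applications of the relations. By \eqref{eq:rel}, each application contributes the same scalar as in $T_\omega[S]$, together with a linear combination of words whose exponents are $\prec s$. These words lie in $A_{\prec s}$ by the induction hypothesis, and the claim follows.

The claim gives \eqref{eq:T1}, and also \eqref{eq:T2} in the quantum case. In the Poisson case \eqref{eq:T2} follows from the claim, the second part of \eqref{eq:rel} and the Leibniz rule.
\end{proof}

\subsection{Localization}

\begin{lem}\label{lem:loc}
Let $A$ have a triangular basis of type $(S,K,\omega)$. Let $\xi$ be a weight, and let $p\in S$ satisfy $\xi(p)=0$. Then the powers of $g=b_p$ form an Ore set, and $A'=A[g^{-1}]$ has a triangular basis of type $(S+\Z p,K,\omega)$.
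\end{lem}

\begin{proof}
In the quantum case, for $t\in S$ we have
\begin{equation}\label{eq:comm}
g\,b_t=\omega(p,t)\,b_t\,g+a,\qquad a\in A_{\prec t+p}.
\end{equation}
Since $\xi(p)=0$, the element $a$ is a combination of elements $b_{t'}$ with $\xi(t')<\xi(t)$. By induction on $\xi(t)$, we get $g^Nb_t\in Ag$ for large $N$. So for every $b\in A$ some $g^Nb$ lies in $Ag$, and by iteration the same is true with $Ag^l$ in place of $Ag$. This is the left Ore condition, and the right one is symmetric. In the Poisson case there is nothing to check.

Put $S'=S+\Z p$. The form $\xi$ is a weight for $(S',K)$. For $s\in\Z^n$ define the increasing unions
\[
A'_{\preceq s}=\bigcup_{N\ge0}g^{-N}A_{\preceq s+Np},\qquad
A'_{\prec s}=\bigcup_{N\ge0}g^{-N}A_{\prec s+Np}.
\]
For $s\in S'$ put $b'_s=g^{-N}b_{s+Np}$, with the least $N\ge0$ such that $s+Np\in S$. By \eqref{eq:T1}, a larger $N$ gives an element of $k^\times b'_s+A'_{\prec s}$. Induction on $\xi(s)$ now shows that $A'_{\preceq s}$ is spanned by the $b'_t$ with $t\in S'$ and $t\preceq s$. The $b'_s$ are linearly independent, since a large power of $g$ takes any finite set of them to elements of $A$ with distinct leading terms. So they form a basis of $A'$.

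Left multiplication by $g^{\pm1}$ maps $A'_{\preceq s}$ to $A'_{\preceq s\pm p}$. We claim that
\begin{equation}\label{eq:inv}
[b_t,g^{-1}]_{\omega(t,-p)}\in A'_{\prec t-p}\qquad(t\in S).
\end{equation}
In the Poisson case this follows from $\{b_t,g^{-1}\}=-g^{-2}\{b_t,g\}$. In the quantum case, multiply \eqref{eq:comm} by $g^{-1}$ on both sides:
\[
b_t\,g^{-1}=\omega(p,t)\,g^{-1}b_t+g^{-1}a\,g^{-1}.
\]
By induction on $\xi(t)$ we have $ag^{-1}\in A'_{\prec t}$. Since $\omega(p,t)=\omega(t,-p)$, this proves \eqref{eq:inv}.

It follows that right multiplication by $g^{-1}$ maps $A'_{\preceq s}$ to $A'_{\preceq s-p}$. Hence $A'_{\preceq s}A'_{\preceq t}\subseteq A'_{\preceq s+t}$, and similarly with $\prec$. Finally, in a product or a bracket of two elements $g^{-N}b_{s+Np}$, the relation \eqref{eq:inv} lets us collect the powers of $g^{-1}$ on the left, modulo lower terms. Together with \eqref{eq:T1} and \eqref{eq:T2} for $A$, this gives the same two conditions for $A'$.
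\end{proof}

\subsection{The modular symmetry}

The symmetry that starts the construction is the modular vector field in the Poisson case, and the Nakayama automorphism in the quantum case. Their behavior under filtered deformation is well known, see \cite{VdB,WZ}. We need triangularity with respect to the cone $K$, which is finer, so we give a proof.

\begin{lem}\label{lem:mod}
Let $A$ have a triangular basis of type $(S,K,\omega)$, where $S$ is Gorenstein with interior $\theta+S$. Then $A$ has a symmetry $D$ with $D\,b_s\in\omega(\theta,s)\,b_s+A_{\prec s}$ for all $s\in S$.
\end{lem}

For a Poisson PBW algebra one can simply take $D(f)=\sum_i\partial\{x_i,f\}/\partial x_i$.

\begin{proof}
Since the cone of $S$ is pointed, we can perturb and rescale a weight to get an integral weight $\xi$ that is positive on $S\setminus\{0\}$. With central variables $\tau$, form the $\Z^n$-graded algebras
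\[
\tilde A=\bigoplus_{s\in\Z^n}A_{\preceq s}\,\tau^s,\qquad
R=\bigoplus_{s\in(-K)\cap\Z^n}k\,\tau^s\subseteq\tilde A.
\]
They are finitely generated, and $\xi$ makes them connected and positively graded. The algebra $\tilde A$ is a free $R$-module with basis $b_s\tau^s$, $s\in S$. Setting $\tau=1$ in $R$ recovers $A$. If $\m$ is the graded maximal ideal of $R$, then
\[
B=\tilde A/\m\tilde A=\bigoplus_s A_{\preceq s}/A_{\prec s}\cong T_\omega[S].
\]
Indeed, inverting the homogeneous elements of $B$ gives a twisted group algebra of $\Z^n$ with coefficients $\omega$. It is therefore enough to find an $R$-linear, $\Z^n$-graded symmetry $\tilde D$ of $\tilde A$ that induces $y^s\mapsto\omega(\theta,s)y^s$ on $B$.

We use the theorems of Hochster, Danilov and Stanley \cite[Ch.~6]{BH}. The commutative algebra $k[S]$ is Cohen--Macaulay, and its canonical module is the ideal spanned by the interior monomials.

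1. \emph{The Poisson case.} The flat morphism $\Spec\tilde A\to\Spec R$ has the Gorenstein fiber $\Spec B$ over $\m$. By the grading, all its fibers are Gorenstein. Its relative dualizing module is invertible and $\Z^n$-graded, so it is free on a homogeneous element $\Omega$. Up to a scalar, the restriction of $\Omega$ to $\Spec B$ is $y^\theta\,d\log y_1\wedge\dots\wedge d\log y_n$.

Every $R$-linear derivation of $\tilde A$ acts on this module by the Lie derivative. Define $\tilde D(f)$ by
\[
\mathcal L_{\{\cdot,f\}}\,\Omega=\tilde D(f)\,\Omega.
\]
On the dense open set where the morphism is smooth, $\tilde D$ is the usual modular vector field. So $\tilde D$ is a derivation of the product and of the bracket. It is $R$-linear and graded. On $B$, the field $\{\cdot,y^s\}$ preserves $d\log y_1\wedge\dots\wedge d\log y_n$, and hence
\[
\tilde D(y^s)=y^{-\theta}\{y^\theta,y^s\}=\omega(\theta,s)\,y^s.
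\]

2. \emph{The quantum case.} We first consider $B$, which is a noetherian quotient of a quantum affine space. Its local cohomology is computed by the \v Cech complex of localizations at monomials, and it has the same graded pieces as that of $k[S]$ (cf.\ \cite{RZ}). So it is concentrated in degree $n$, and its graded dual is the bimodule $y^\theta B$. By \cite[Theorem 6.3, Propositions 8.2 and 8.4]{VdB}, this dual, shifted by $n$, is the rigid dualizing complex of $B$, and its inverse is $\mathrm{RHom}_{B^e}(B,B^e)$, where $B^e=B\otimes B^{\mathrm{op}}$. Thus
\begin{equation}\label{eq:ext}
\Ext^i_{B^e}(B,B^e)=0\quad(i\ne n),\qquad\Ext^n_{B^e}(B,B^e)\cong y^{-\theta}B.
\end{equation}

Put $E=\tilde A\otimes_R\tilde A^{\mathrm{op}}$. This connected graded algebra is noetherian by \cite[Lemma 8.2]{ATV}, because its quotient $B^e$ by finitely many central elements of positive degree is noetherian. Resolve $\tilde A$ by finitely generated $\Z^n$-graded free $E$-modules $P_\bullet$, and let $C=\Hom_E(P_\bullet,E)$. The modules $\tilde A$, $P_j$ and $C^j$ are free over $R$. Therefore $C\otimes_Rk$ computes the groups \eqref{eq:ext}.

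We claim that $H^i(C\otimes_RM)=0$ for $i\neq n$ and every finitely generated graded $R$-module $M$. For $M$ of finite length this follows from \eqref{eq:ext} by induction on the length. The general case reduces to this one, since in a fixed degree the three relevant terms of $C\otimes_R M$ depend only on a finite length quotient of $M$. Consequently the functor $M\mapsto H^n(C\otimes_RM)$ is exact. It is then isomorphic to $W\otimes_R-$, where $W=H^n(C)$. In particular,
\[
\operatorname{Tor}_1^R(W,k)=0,\qquad W/\m W\cong y^{-\theta}B.
\]

Lift $y^{-\theta}$ to a homogeneous element $e$ of the bimodule $W$. The maps $a\mapsto ae$ and $a\mapsto ea$ from $\tilde A$ to $W$ are bijective modulo $\m$. By the graded Nakayama lemma and the vanishing of $\operatorname{Tor}_1$, they are bijective. So the rule $ae=e\tilde D(a)$ defines an $R$-linear graded automorphism $\tilde D$ of $\tilde A$. Since $y^sy^{-\theta}=\omega(\theta,s)\,y^{-\theta}y^s$, it induces the required map on $B$.
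\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} J.~Alev and F.~Dumas, Sur le corps des fractions de certaines alg\`ebres quantiques, \emph{J. Algebra} 170 (1994).

\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, Some algebras associated to automorphisms of elliptic curves, in \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990.

\bibitem{BG} K.~A.~Brown and K.~R.~Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{BGV} J.~Bueso, J.~G\'omez-Torrecillas and A.~Verschoren, \emph{Algorithmic Methods in Non-Commutative Algebra}, Kluwer, 2003.

\bibitem{Ca} P.~Caldero, On the Gelfand--Kirillov conjecture for quantum algebras, \emph{Proc. Amer. Math. Soc.} 128 (2000).

\bibitem{Cau} G.~Cauchon, Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques, \emph{J. Algebra} 260 (2003).

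\bibitem{CG} C.~H.~Clemens and P.~A.~Griffiths, The intermediate Jacobian of the cubic threefold, \emph{Ann. of Math.} 95 (1972).

\bibitem{CWX} J.-L.~Colliot-Th\'el\`ene, D.~Wei and F.~Xu, Brauer--Manin obstruction for Markoff surfaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 21 (2020).

\bibitem{DH} J.-P.~Dufour and A.~Haraki, Rotationnels et structures de Poisson quadratiques, \emph{C. R. Acad. Sci. Paris} 312 (1991).

\bibitem{Ei} I.~Eisner, Exotic cluster structures on $SL_n$ with Belavin--Drinfeld data of minimal size, I. The structure, arXiv:1412.5352.

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, A unified approach to exotic cluster structures on simple Lie groups, preprint, 2023.

\bibitem{GK} I.~M.~Gelfand and A.~A.~Kirillov, Sur les corps li\'es aux alg\`ebres enveloppantes des alg\`ebres de Lie, \emph{Publ. Math. IH\'ES} 31 (1966).

\bibitem{GL} K.~R.~Goodearl and S.~Launois, The Dixmier--Moeglin equivalence and a Gel'fand--Kirillov problem for Poisson polynomial algebras, \emph{Bull. Soc. Math. France} 139 (2011), arXiv:0705.3486.

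\bibitem{GLe} K.~R.~Goodearl and E.~S.~Letzter, Skew fields not finitely generated as algebras, arXiv:2604.18480.

\bibitem{GY} K.~R.~Goodearl and M.~T.~Yakimov, Cluster algebra structures on Poisson nilpotent algebras, \emph{Mem. Amer. Math. Soc.} 290 (2023).

\bibitem{IM} K.~Iohara and F.~Malikov, Rings of skew polynomials and Gel'fand--Kirillov conjecture for quantum groups, \emph{Comm. Math. Phys.} 164 (1994).

\bibitem{Jo} A.~Joseph, Sur une conjecture de Feigin, \emph{C. R. Acad. Sci. Paris} 320 (1995).

\bibitem{KW} A.~Kandri-Rody and V.~Weispfenning, Non-commutative Gr\"obner bases in algebras of solvable type, \emph{J. Symbolic Comput.} 9 (1990).

\bibitem{LL} S.~Launois and C.~Lecoutre, A quadratic Poisson Gel'fand--Kirillov problem in prime characteristic, \emph{Trans. Amer. Math. Soc.} 368 (2016), arXiv:1302.2046.

\bibitem{LM} J.-H.~Lu and M.~Matviichuk, Deformations of $\mathbb T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions, preprint, 2025.

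\bibitem{MPS1} M.~Matviichuk, B.~Pym and T.~Schedler, A local Torelli theorem for log symplectic manifolds, preprint, 2020.

\bibitem{MPS2} M.~Matviichuk, B.~Pym and T.~Schedler, Creating quantum projective spaces by deforming $q$-symmetric algebras, preprint, 2024.

\bibitem{Pa} A.~N.~Panov, Fields of fractions of quantum solvable algebras, \emph{J. Algebra} 236 (2001).

\bibitem{RZ} L.~Rigal and P.~Zadunaisky, Twisted semigroup algebras, \emph{Algebr. Represent. Theory} 18 (2015).

\bibitem{VdB} M.~Van den Bergh, Existence theorems for dualizing complexes over non-commutative graded and filtered rings, \emph{J. Algebra} 195 (1997).

\bibitem{WZ} Q.-S.~Wu and R.~Zhu, Nakayama automorphisms and modular derivations in filtered deformations, \emph{J. Algebra} 572 (2021).

\end{thebibliography}

\end{document}
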